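\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}
\newtheorem{corollary}[thrm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{claim}{Claim}[thrm]

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\sym{\mathcal{S}}
\def\mm{\mathcal{M}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}

\title{Covering radius of permutations via weighted matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n,s)$ be the least number of permutations of $\{1,\dots,n\}$ that
can be chosen so that every permutation agrees with a chosen one in at
least $s$ positions. Hendrey and Wanless obtained $f(n,2)>3n/4$ from a
theorem on rainbow perfect matchings, and a lower bound of order
$n\sqrt{s}$ from a companion theorem for $s\ge3$.

We give short, self-contained proofs of both matching theorems in full.
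Each proof adds up suitable weights on the edges at two unmatched
vertices. For $s\ge4$ the argument also improves their bound, to
\[f(n,s)>\frac{(s+1)n}{4}.\]
\end{abstract}

\section{Introduction}\label{s:intro}

Write $\sym_n$ for the set of permutations of $\{1,\dots,n\}$. The
\emph{Hamming distance} between $p,q\in\sym_n$ counts the points $i$ with
$p(i)\ne q(i)$, and the \emph{covering radius} of $S\subseteq\sym_n$ is the
greatest distance from a permutation to its nearest member of $S$. Thus
$f(n,s)$ is the least size of a set whose covering radius does not exceed
$n-s$; we take it to be infinite if there is no such set. Quistorff
\cite{Qui06} surveys problems of this kind.

The value $f(n,1)=\lfloor n/2\rfloor+1$ is known exactly \cite{CK03,CW05}.
Interest in $f(n,2)$ comes from latin squares. A \emph{partial transversal}
of a latin square is a set of cells with distinct rows, distinct columns
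and distinct symbols. Conjectures associated with Ryser, Brualdi and Stein
predict that a square of order $n$ has one with $n-1$ cells, and one with
$n$ cells if $n$ is odd. Montgomery \cite{Mon23} has proved the first
prediction for large $n$. As explained in \cite{CW05}, both would follow
from this conjecture of K\'ezdy and Snevily (which is different from their
conjecture on sums modulo $n$, recently proved in \cite{HHW26}).

\begin{conj}\label{cj:KS}
We have $f(n,2)=n$ for even $n$, and $f(n,2)>n$ for odd $n$.
\end{conj}

Cameron and Wanless \cite{CW05} proved $f(n,2)\ge\lfloor n/2\rfloor+2$,
and Wanless and Zhang \cite{WZ13} proved $f(n,2)\le n+O(\log n)$. Hendrey
and Wanless \cite{HW20} raised the lower bound to $f(n,2)>3n/4$. Their
main theorem \cite[Thm~3]{HW20} is a stronger statement about perfect
matchings in a coloured $K_{n,n}$. Its proof builds two sets of vertices
reachable by alternating paths, and compares their sizes with the numbers
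of edges of four kinds at each of their vertices. A companion theorem
\cite[Thm~8]{HW20} treats $s\ge3$, using Hall's theorem, a longest
alternating path and a further series of estimates. We know of no other
proof of either theorem.

We reprove the first theorem in \S\ref{s:KS}, and prove a stronger form of
the second in \S\ref{s:gens}. Our model is the textbook proof that a
bipartite graph with parts of size $n$ and minimum degree at least $n/2$
has a perfect matching. If a maximum matching $M$ misses vertices $v$ and
$w$ on opposite sides, then for each $xy\in M$ at most one of $vy$ and
$xw$ is an edge, so $n\le\deg v+\deg w\le|M|<n$. The new ingredient is a
weighting of the edges under which the same count works in the presence of
colours. The weight lost at $v$ and $w$ to colours already used on $M$
appears on both sides of the inequality, and cancels. Consequently we need
no reachability sets, no alternating path with more than three edges, and
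no count of the edges that carry several colours.

The colouring, its terminology and the extremal choice of matching in
\S\ref{s:KS} come from \cite{HW20}. Two further ideas from that paper are
credited where they are used. No outside result is needed for the proofs.

\section{A lower bound towards the K\'ezdy-Snevily conjecture}\label{s:KS}

Throughout, $G=K_{n,n}$ has parts $\V$ and $\W$, and an edge is written
with its end in $\V$ first. Let $\mm$ be a set of $m$ perfect matchings of
$G$, which may overlap. We call the members of $\mm$ \emph{colours}, and
say that an edge has each of the colours that contain it. So \emph{every
colour occurs exactly once at every vertex}. An edge is \emph{blank} if it
has no colour, and is otherwise \emph{coloured}; it is
\emph{monochromatic} if it has just one. A matching is \emph{$k$-light} if
each of its edges has at most $k$ colours, and \emph{$k$-rainbow} if each
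colour is on at most $k$ of its edges. We omit $k$ when $k=1$.

Suppose that a matching $M$ misses $v\in\V$ and $w\in\W$. To \emph{switch}
at an edge $xy\in M$ is to replace it by the two edges $vy$ and $xw$.

\begin{thrm}[{\cite[Thm~3]{HW20}}]\label{t:main}
If $m\le3n/4$, then some light rainbow perfect matching of $G$ contains a
$0$-light matching of the largest size possible in $G$.
\end{thrm}

Call a matching \emph{good} if it is light and rainbow and no matching of
$G$ has more blank edges. A largest $0$-light matching is good, so we may
take a largest good matching $M$. Suppose for a contradiction that $M$ is
not perfect, and fix a vertex $w\in\W$ that it misses. Let $t$ be the
number of coloured edges of $M$. Exactly $t$ colours occur on $M$, so
$t\le m$.

Call an edge \emph{fresh} if it is monochromatic and its colour does not
occur on $M$. Give each edge $e$ of $G$ the weight
\[
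\phi(e)=\begin{cases}
3&\text{if $e$ is blank,}\\
1&\text{if $e$ is fresh,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{claim}\label{cl:degree}
The edges at any vertex have total weight at least $3n/2-t$.
\end{claim}

\begin{proof}
Start each of the $n$ edges at $3$. Subtract $3$ for each of its colours
that occurs on $M$, and $2$ for each of its other colours. This leaves at
most $\phi(e)$ on each edge $e$, and leaves a total of
$3n-3t-2(m-t)\ge3n/2-t$.
\end{proof}

Say that a coloured edge $xy\in M$ \emph{points to} $v\in\V$ if $vy$ and
$xw$ are monochromatic and have the same colour. This colour is determined
by $xw$ and occurs only once at $y$, so each edge points to at most one
vertex.

\begin{claim}\label{cl:three}
If $M$ misses $v\in\V$, then at least three edges point to $v$.
\end{claim}

\begin{proof}
Let $xy\in M$. If $xy$ is blank, then $\phi(vy)+\phi(xw)\le3$. Otherwise
one of $vy$ and $xw$ is blank and the other is blank or fresh, so
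switching at $xy$ gives a larger good matching.

If $xy$ is coloured, then neither $vy$ nor $xw$ is blank, since putting
it in place of $xy$ would give a matching with more blank edges. Nor are
they fresh edges of different colours, since switching at $xy$ would then
give a larger good matching. Hence $\phi(vy)+\phi(xw)\le2$, with equality
only if $xy$ points to $v$.

An edge joining two unmatched vertices has weight $0$, or we could add it
to $M$. Also, $M$ has at most $n-1-t$ blank edges. So if $p$ edges point
to $v$, then Claim~\ref{cl:degree} at $v$ and at $w$ gives
\[
3n-2t\le\sum_{xy\in M}\big(\phi(vy)+\phi(xw)\big)\le3(n-1-t)+t+p.
\]
That is, $p\ge3$.
\end{proof}

Claim~\ref{cl:three} takes the place of \cite[Claim~3.4]{HW20}. The last
step, moving the unmatched vertex, is a one-step version of the way that
claim is exploited there.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $v\in\V$ be missed by $M$. There are at least $n-m\ge n/4$ blank edges
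$vy$. For each of them $y$ lies on a blank edge $uy\in M$, since otherwise
$vy$ would extend the matching formed by the blank edges of $M$. Replacing
$uy$ by $vy$ gives another largest good matching, which misses $u$ and $w$
and has the same coloured edges as $M$. By Claim~\ref{cl:three} for this
matching, at least three of those coloured edges point to $u$.

Different choices of $y$ give different vertices $u$, and none of them is
$v$. Including $v$, we have at least $n/4+1$ vertices that are each pointed
to by three edges. No edge points to two vertices, so
$t\ge3(n/4+1)>m$, a contradiction.
\end{proof}

\begin{corollary}\label{cy:two}
For every $n$ we have $f(n,2)>3n/4$.
\end{corollary}

\begin{proof}
Numbering each of $\V$ and $\W$ from $1$ to $n$ identifies $\sym_n$ with
the set of perfect matchings of $G$, and the positions where two
permutations agree with their common edges. Hence $\mm\subseteq\sym_n$ has
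covering radius greater than $n-s$ exactly when $G$ has an
$(s-1)$-rainbow perfect matching. Take $s=2$ and apply
Theorem~\ref{t:main}.
\end{proof}

\section{Lower bounds on $f(n,s)$ for $s\ge3$}\label{s:gens}

Comparing the size of a ball with $n!$ shows that $f(n,s)\ge s!$; see
\cite{CW05,HW20,KK06} for this bound and its refinements. Here we seek
bounds that grow with $n$ when $s$ is fixed. Write $c(e)$ for the number
of colours of an edge $e$. The weights $3$ and $1$ in \S\ref{s:KS} are the
positive values of $3-2c(e)$, and we now replace this expression by
\[
\omega(e)=s+1-2c(e).
\]
As a colour may now be repeated, one weighted count is the whole proof.

\begin{thrm}\label{t:gens}
If $s\ge3$ is an integer and $m\le(s+1)n/4$, then $G$ has a perfect
matching that is $(s-1)$-rainbow and $\lfloor s/2\rfloor$-light.
\end{thrm}

A matching is $\lfloor s/2\rfloor$-light exactly when $\omega$ is positive
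on all of its edges. Among the $(s-1)$-rainbow matchings with this
property, choose $M$ to maximise $\omega(M)=\sum_{e\in M}\omega(e)$.
Suppose for a contradiction that $M$ misses $v\in\V$ and $w\in\W$.

We ration the colours between $v$ and $w$ as in the proof of
\cite[Thm~8]{HW20}. Let $C_1$ and $C_2$ consist of the colours that occur
on exactly $s-2$ and exactly $s-1$ edges of $M$, respectively. Put
$\phi(e)=0$ if $e$ has a colour in $C_1\cup C_2$, and
$\phi(e)=\max\{\omega(e),0\}$ otherwise. Define $\psi$ in the same way,
with $C_2$ in place of $C_1\cup C_2$.

\begin{claim}\label{cl:exchange}
$\sum_{y\in\W}\phi(vy)+\sum_{x\in\V}\psi(xw)\le\omega(M)$.
\end{claim}

\begin{proof}
A term for which $y$ or $x$ is unmatched is zero, or we could add its edge
to $M$. Given $xy\in M$, delete $xy$, insert $vy$ if $\phi(vy)>0$, and
insert $xw$ if $\psi(xw)>0$. A colour in $C_2$ gains no edge, a colour in
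$C_1$ gains at most one, and any other colour gains at most two. So the new
matching is $(s-1)$-rainbow, and $\omega$ is positive on its edges. The
choice of $M$ gives $\phi(vy)+\psi(xw)\le\omega(xy)$. Now sum over
$xy\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gens}]
Let $L=(s-1)(|C_1|+2|C_2|)$. The sum of $\omega$ over the edges at any
vertex is $(s+1)n-2m\ge(s+1)n/2$. At most $|C_1|+|C_2|$ edges at $v$ have a
colour in $C_1\cup C_2$, at most $|C_2|$ edges at $w$ have a colour in
$C_2$, and $\omega(e)\le s-1$ for every coloured edge $e$. Hence
Claim~\ref{cl:exchange} gives
\[
\omega(M)\ge(s+1)n-L.
\]
On the other hand, counting the colours on $M$ and using $2(s-2)\ge s-1$,
we find that
\[
\omega(M)\le(s+1)|M|-2(s-2)|C_1|-2(s-1)|C_2|\le(s+1)|M|-L.
\]
Thus $|M|\ge n$, a contradiction.
\end{proof}

The companion theorem of Hendrey and Wanless follows, including its
lightness condition.

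\begin{corollary}[{\cite[Thm~8]{HW20}}]\label{cy:HW}
Let $s\ge3$ be an integer and put
$\alpha=\lfloor\sqrt{2s-2}/2+1\rfloor/2$. If $m\le\alpha n$, then $G$ has
an $(s-1)$-rainbow, $(2\alpha-1)$-light perfect matching.
\end{corollary}

\begin{proof}
Let $k=2\alpha-1=\lfloor\sqrt{(s-1)/2}\rfloor\ge1$, so that
$m\le(2k+2)n/4$. Theorem~\ref{t:gens}, with $2k+1$ in place of $s$, gives
a perfect matching that is $k$-light and $2k$-rainbow. This suffices,
because $2k\le2k^2\le s-1$.
\end{proof}

Translating Theorem~\ref{t:gens} as in the proof of
Corollary~\ref{cy:two}, we also obtain the following.

\begin{corollary}\label{cy:linear}
For every $n$ and every $s\ge3$ we have $f(n,s)>(s+1)n/4$.
\end{corollary}

For $s=3$ this coincides with the bound $f(n,s)>\alpha n$ of \cite{HW20},
and for every $s\ge4$ the coefficient $(s+1)/4$ exceeds $\alpha$. Together
with Corollary~\ref{cy:two} and the known value of $f(n,1)$, it shows that
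the one inequality $f(n,s)>(s+1)n/4$ holds for all $s\ge1$.

\begin{thebibliography}{9}

\bibitem{CK03}
P.\,J. Cameron and C.\,Y. Ku, Intersecting families of permutations,
\emph{European J. Combin.} \textbf{24} (2003), 881--890.

\bibitem{CW05}
P.\,J. Cameron and I.\,M. Wanless, Covering radius for sets of
permutations, \emph{Discrete Math.} \textbf{293} (2005), 91--109.

\bibitem{HW20}
K. Hendrey and I.\,M. Wanless, Covering radius in the Hamming permutation
space, \emph{European J. Combin.} \textbf{84} (2020), 103025. Numbering
follows arXiv:1811.09040.

\bibitem{HHW26}
J. Hou, C. Hu and H. Wang, A proof of the K\'ezdy--Snevily conjecture,
arXiv:2612.18393 (2026).

\bibitem{KK06}
P. Keevash and C.\,Y. Ku, A random construction for permutation codes and
the covering radius, \emph{Des. Codes Cryptogr.} \textbf{41} (2006),
79--86.

\bibitem{Mon23}
R. Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large
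even $n$, arXiv:2310.19779 (2023).

\bibitem{Qui06}
J. Quistorff, A survey on packing and covering problems in the Hamming
permutation space, \emph{Electron. J. Combin.} \textbf{13} (2006), \#A1.

\bibitem{WZ13}
I.\,M. Wanless and X. Zhang, Transversals of Latin squares and covering
radius of sets of permutations, \emph{European J. Combin.} \textbf{34}
(2013), 1130--1143.

\end{thebibliography}

\end{document}
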